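\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Kp}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Seq}{\mathcal{S}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cc}{\simeq_{\mathrm{cc}}}
\newcommand{\scc}{\simeq_{\mathrm{scc}}}
\newcommand{\dimrokc}{\dim_{\mathrm{Rok}}^{\mathrm{c}}}
\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\asdim}{asdim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
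\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{cori}[theoremi]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Absorption of model actions: a short proof]{Rokhlin dimension and absorption of model actions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55}

\begin{document}

\begin{abstract}
Szab\'o proved that absorption of a unitarily regular, semi-strongly self-absorbing action passes from a closed normal subgroup to the whole group, provided that the relative Rokhlin dimension with commuting towers is finite and the quotient group has a box space of finite asymptotic dimension.
We give a short proof of this theorem in full generality.
It multiplies finitely many unitaries, one for each tower, each following a path from the unit to an approximate half-flip.
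Joins of \cstar-algebras, F{\o}lner averaging and the permanence of absorption under extensions are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Tensorial absorption of a strongly self-absorbing \cstar-algebra \cite{TW} is a basic regularity property in the classification programme.
Its counterpart for group actions was developed by Szab\'o \cite{Sz1,Sz2,Sz3}, who showed that absorption of a semi-strongly self-absorbing action can be read off from the central sequence algebra.
One way to verify his criterion is through Rokhlin dimension with commuting towers, a notion due to Hirshberg--Winter--Zacharias \cite{HWZ}.
Absorption results under Rokhlin-type hypotheses were obtained for the integers and compact groups in \cite{HW,HWZ,GL}, for residually finite groups in \cite{SWZ}, and for flows in \cite{HSWW}.
They led to the following theorem of Szab\'o \cite{Sz19}, of which we give a new proof.

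\begin{theoremi}\label{thm:A}
Let $N$ be a closed normal subgroup of a second-countable, locally compact group $G$.
Let $H_1\subset G/N$ be a discrete cocompact subgroup, and let $\Seq=(H_k)_k$ be a decreasing sequence of finite-index normal subgroups of $H_1$ with trivial intersection.
Write $G_k\subset G$ for the preimage of $H_k$.
Let $\alpha:G\acts A$ be an action on a separable \cstar-algebra, and let $\gamma:G\acts\D$ be semi-strongly self-absorbing and unitarily regular.
If
\[
\alpha|_N\cc(\alpha\otimes\gamma)|_N,\qquad
\asdim(\square_\Seq H_1)<\infty,\qquad
\sup_k\ \dimrokc(\alpha,G_k)<\infty,
\]
then $\alpha\cc\alpha\otimes\gamma$.
\end{theoremi}

This contains both versions of the main result of \cite{Sz19}, namely Theorem~A and Theorem~4.4 there.
In the latter the groups $H_k$ are also required to be normal in $G/N$.
For trivial $N$ the regularity assumption on $\gamma$ can be dropped, as in \cite[Corollary B]{Sz19}:

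\begin{cori}\label{cor:B}
Let $H_1$ be a discrete cocompact subgroup of $G$, and let $\Seq=(H_k)_k$ be as above with $\asdim(\square_\Seq H_1)<\infty$.
Let $\D$ be strongly self-absorbing and let $A\cong A\otimes\D$ be separable.
If $\alpha:G\acts A$ satisfies $\sup_k\dimrokc(\alpha,H_k)<\infty$, then $\alpha\cc\alpha\otimes\gamma$ for every semi-strongly self-absorbing action $\gamma:G\acts\D$.
\end{cori}

The proof in \cite{Sz19} first builds almost invariant partitions of unity on $G/N$ by F{\o}lner averaging.
These are used to patch translates of central copies of $\D$ into maps that are approximately periodic, approximately of order zero and approximately commuting, and the maps are then corrected to be periodic.
Finally, they are assembled by means of joins of \cstar-algebras and two applications of the theorem that $\gamma$-absorption passes to extensions \cite[Theorem 5.9]{Sz2}.
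We know of no other proof.
Among related later results, Forough--Gardella \cite{FG} treat absorption for equivariant $C_0(X)$-algebras, and Cao--Fang--Wu \cite{CFW} prove $\D$-stability of crossed products for a wider class of groups.

Our approach is to move the tensor factor $\D$ of $A\otimes\D$ into $A$ by a unitary.
The hypotheses give a central copy of an algebra $C(X)$, where $X$ is a $G$-space covered by a bounded number of long towers.
Over one tower, we exchange the factor $\D$ with a central copy of $\D$ in $\M(A)$, and let the exchanging unitary fade to $1$ towards the edge of the tower.
Then we multiply the unitaries coming from the different towers.
Over each point of $X$, some factor of the product moves the given elements close to $A$.
The later factors almost commute with the resulting elements of $A$, so they do no harm.

Hence overlaps between towers need no treatment, and the cut-off functions only have to have maximum $1$, so that distance functions will do.
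Stabilizing by the regular representation makes the central copies of $\D$ exactly $N$-equivariant, which removes the periodicity problem.
From the theory of strongly self-absorbing actions, Theorem~\ref{thm:A} uses only the two basic results of \cite{Sz1} recalled in Section~\ref{sec:prelim}.
No result of \cite{Sz19} is used.

Several ingredients are borrowed.
Translating a central copy of $\D$ along a tower is taken from \cite{Sz19}, and encoding commuting towers by a $G$-space follows \cite{HP,GHS}.
Patching along a path to the half-flip goes back to \cite{TW,Kir,HRW}.
Choosing unitaries successively, so that the later ones respect what the earlier ones achieved, is the mechanism of one-sided intertwining; see \cite[Section 2.3]{Ror} and \cite{Sz1,Sz3}.
What we add is the observation that such a product can be formed over the towers, with all the paths fixed before the towers are known (Proposition~\ref{prop:product}).

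\section{Preliminaries}\label{sec:prelim}

\begin{nota}
Throughout, $G$ is a second-countable, locally compact Hausdorff group.
Actions on \cstar-algebras are point-norm continuous and are extended to multiplier algebras without change of notation.
A $G$-space is a compact Hausdorff space with a continuous $G$-action.
Given an action $\alpha$, a compact set $K\subset G$ and $\eps>0$, an element $y$ is \emph{$(K,\eps)$-invariant} if $\|\alpha_g(y)-y\|\le\eps$ for all $g\in K$.
For unital $\D$ we identify $A$ with $A\otimes 1\subset A\otimes\D$.
\end{nota}

\begin{defi}
A cocycle for $\alpha:G\acts A$ is a strictly continuous map $c:G\to\U(\M(A))$ with $c_{gh}=c_g\alpha_g(c_h)$.
We write $\alpha\cc\beta$ if $\beta$ is conjugate to $\Ad(c)\circ\alpha$ for some cocycle $c$.
We write $\alpha\scc\beta$ if $c$ can be taken to be a strict limit, uniformly on compact sets, of cocycles $g\mapsto x_n\alpha_g(x_n^*)$ with $x_n\in\U(\M(A))$.
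\end{defi}

\begin{defi}[see \cite{Kir,Sz1}]
For separable $A$, put
\[
A_\infty=\ell^\infty(\mathbb N,A)/c_0(\mathbb N,A),\qquad
F_\infty(A)=(A_\infty\cap A')/\{x\in A_\infty: xA=Ax=0\}.
\]
An action $\alpha$ induces possibly discontinuous actions on both algebras, again denoted by $\alpha$.
The elements with continuous orbit maps form subalgebras $A_{\infty,\alpha}$ and $F_{\infty,\alpha}(A)$.
The algebra $F_\infty(A)$ is unital, and multiplication defines an equivariant $*$-homomorphism $F_\infty(A)\otimes_{\max}A\to A_\infty$ with $1\otimes a\mapsto a$.
\end{defi}

\begin{defi}[see \cite{Sz1,Sz2}]
Let $\gamma:G\acts\D$ be an action on a separable unital \cstar-algebra.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item It is \emph{strongly self-absorbing} if there is an equivariant isomorphism $\D\to\D\otimes\D$ which, for all $K$ and $\eps$, is a point-norm limit of maps $d\mapsto v(d\otimes1)v^*$ with $(K,\eps)$-invariant unitaries $v$.
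It is \emph{semi-strongly self-absorbing} if $\gamma\scc\gamma'$ for a strongly self-absorbing $\gamma'$.
In either case $\D$ is nuclear \cite{TW}.
\item It is \emph{unitarily regular} if for all $K$ and $\eps$ there is $\delta>0$ such that the commutator of any two $(K,\delta)$-invariant unitaries is connected to $1$ by a path of $(K,\eps)$-invariant unitaries.
\end{enumerate}
\end{defi}

\begin{rem}\label{rem:regular}
Unitary regularity is preserved by $\scc$.
Indeed, let $\gamma'=\Ad(c)\circ\gamma$ and $\|c_g-x\gamma_g(x^*)\|\le\eta$ for $g\in K$.
Then $\|\gamma'_g(xvx^*)-x\gamma_g(v)x^*\|\le2\eta$ for all unitaries $v$ and $g\in K$.
So $\Ad(x)$ carries almost invariant unitaries and paths back and forth between the two actions, at an arbitrarily small cost $2\eta$.
\end{rem}

We use the following known results.

\begin{theorem}[{\cite[Theorem 4.6]{Sz1}}]\label{thm:ssa}
Let $\gamma:G\acts\D$ be semi-strongly self-absorbing.
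Then $\gamma\scc\gamma^{\otimes\infty}$.
Moreover, for every finite $F\subset\D$, compact $K\subset G$ and $\eps>0$, there is a $(K,\eps)$-invariant unitary $v\in\D\otimes\D$ with $\|v(1\otimes d)v^*-d\otimes1\|\le\eps$ for all $d\in F$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 3.7, 4.7]{Sz1}, \cite[Lemma 4.2]{BS}}]\label{thm:McDuff}
For $\gamma$ as above and an action $\alpha$ on a separable \cstar-algebra $A$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\alpha\cc\alpha\otimes\gamma$;
\item there is a unital equivariant $*$-homomorphism $\D\to F_{\infty,\alpha}(A)$;
\item there is an equivariant $*$-homomorphism $A\otimes\D\to A_{\infty,\alpha}$ that restricts to the identity on $A$.
\end{enumerate}
\end{theorem}

\begin{prop}\label{prop:facts}
Let $\alpha:G\acts A$ be an action on a separable \cstar-algebra.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
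\item \textup{(\cite{Br})} If a bounded sequence $(x_n)_n$ represents an element of $A_{\infty,\alpha}$, then the maps $g\mapsto\alpha_g(x_n)$ are equicontinuous.
\item \textup{(\cite{Kir}, \cite[Proposition 1.9]{BS})} If $\Kp$ is the algebra of compact operators on a separable Hilbert space, then $x\mapsto x\otimes1$ is an isomorphism $F_\infty(A)\to F_\infty(A\otimes\Kp)$.
\end{enumerate}
\end{prop}

The isomorphism in (ii) is characterized by $(x\otimes1)(a\otimes k)=xa\otimes k$.
It is therefore equivariant for $\alpha$ and $\alpha\otimes\Ad\lambda$, for any unitary representation $\lambda$ of $G$.

\section{Box spaces and towers}\label{sec:box}

\begin{defi}[see \cite{Roe}]\label{def:box}
Let $\Seq=(H_k)_k$ be a decreasing sequence of finite-index normal subgroups of a countable group $H_1$, with trivial intersection.
Give $H_1$ a proper right-invariant metric.
The box space $\square_\Seq H_1$ is the coarse disjoint union of the spaces $H_1/H_k$ with their quotient metrics.
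Its coarse type does not depend on the metric chosen.
\end{defi}

All we need from the inequality $\asdim(\square_\Seq H_1)\le\nu$ is the following.
For every $r>0$ there is $R>0$ such that each $H_1/H_k$ is a union $V_0\cup\dots\cup V_\nu$, where each $V_l$ splits into pieces of diameter at most $R$ and mutual distance at least $r$.

\begin{defi}
Fix a closed subgroup $N\subset G$.
Let $X$ be a $G$-space, $K\subset G$ compact and $\delta>0$.
A \emph{$(K,\delta)$-tower} on $X$ consists of a continuous function $f:X\to[0,1]$ and a continuous map $s:\{f>0\}\to G/N$ with relatively compact range, such that for all $g\in K$ and $x\in X$,
\[
|f(gx)-f(x)|\le\delta,\qquad\text{and}\qquad s(gx)=gs(x)\ \text{ if } f(x),f(gx)>0.
\]
Towers $(f_l,s_l)$, finite in number, \emph{cover} $X$ if $\max_l f_l=1$ everywhere.
\end{defi}

\begin{lemma}\label{lem:towers}
Let $N$, $H_k$ and $G_k$ be as in Theorem~\ref{thm:A}, with $\asdim(\square_\Seq H_1)\le\nu$.
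For every compact $K\subset G$ and $\delta>0$, some $G/G_k$ is covered by $\nu+1$ $(K,\delta)$-towers.
\end{lemma}

\begin{proof}
We may assume $\delta\le1$.
By \cite{Str}, the group $Q=G/N$ has a proper right-invariant metric $\rho$ inducing its topology.
Write $|q|=\rho(q,1)$, and denote the quotient metric on $Q/H_k=G/G_k$ by $\rho$ as well.
Left translation by $q$ moves points of $Q$ and of $Q/H_k$ by at most $|q|$.
Choose $r>0$ so that $|gN|\le\delta r$ for $g\in K$, and so that every point of $Q$ is within $r$ of $H_1$.
Take $R$ as above for the metric $\rho|_{H_1}$ and the separation $5r$.

Bounded subsets of $H_1$ are finite, so we can fix $k$ with $|h|>2R+7r$ for all $h\in H_k\setminus\{1\}$.
Given such an $h$ and $q\in Q$, pick $q'\in H_1$ within $r$ of $q$.
Since $H_k$ is normal in $H_1$,
\begin{equation}\label{eq:lifts}
\rho(qh,q)\ge\rho(q'h,q')-2r=|q'hq'^{-1}|-2r>2R+5r.
\end{equation}

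Write $H_1/H_k=V_0\cup\dots\cup V_\nu$ as above, and define
\[
f_l(y)=\min\bigl\{1,\ \max\{0,\ 2-\rho(y,V_l)/r\}\bigr\},\qquad y\in Q/H_k .
\]
Every $y$ is within $r$ of some $V_l$, so $\max_lf_l=1$.
Each $f_l$ is $1/r$-Lipschitz, so $|f_l(gy)-f_l(y)|\le\delta$ for $g\in K$.

The set $\{f_l>0\}$ is the union of the open $2r$-neighbourhoods $W$ of the finitely many pieces of $V_l$.
Points in different sets $W$ are more than $r$ apart.
Each $W$ lies in the image of an open ball of radius $R+2r$ in $Q$.
On that ball the quotient map is open, and injective by \eqref{eq:lifts}.
Let $s_l|_W$ be its inverse.
Then $s_l$ is continuous with bounded range.
If $g\in K$ and $f_l(y),f_l(gy)>0$, then $y$ and $gy$ lie in the same $W$.
So $s_l(gy)$ and $gs_l(y)$ are lifts of $gy$ at distance at most $2(R+2r)+r$, and they coincide by \eqref{eq:lifts}.
\end{proof}

\section{Products of unitaries along towers}\label{sec:product}

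In this section $N\subset G$ is a closed subgroup, $\alpha:G\acts A$ is an action on a separable \cstar-algebra, and $\gamma:G\acts\D$ is semi-strongly self-absorbing.

\begin{defi}
A \emph{central $N$-sequence} for $\alpha$ is a sequence of unital $N$-equivariant $*$-homomorphisms $\kappa_n:\D\to\M(A)$ with $\|[\kappa_n(d),a]\|\to0$ for all $d\in\D$ and $a\in A$.
\end{defi}

The first lemma is an instance of the usual stabilization trick; cf.\ \cite{PR}.

\begin{lemma}\label{lem:stabilize}
Let $\lambda$ be the left regular representation of $G$.
If $\alpha|_N\cc(\alpha\otimes\gamma)|_N$, then $\alpha\otimes\Ad\lambda:G\acts A\otimes\Kp(L^2(G))$ has a central $N$-sequence.
\end{lemma}

\begin{proof}
Let $c$ be a cocycle for some action $\sigma:N\acts E$.
Put $\tilde\sigma=\sigma\otimes\Ad\lambda^N$, where $\lambda^N$ is the left regular representation of $N$.
Multiplication by the function $c$ is a unitary multiplier $V$ of $E\otimes\Kp(L^2(N))$, and $\tilde\sigma_h(V)$ is multiplication by $h'\mapsto\sigma_h(c_{h^{-1}h'})=c_h^*c_{h'}$.
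Thus $V\tilde\sigma_h(V^*)=c_h\otimes1$, so $\Ad(V)$ conjugates $\tilde\sigma$ to $(\Ad(c)\circ\sigma)\otimes\Ad\lambda^N$.
Since $\lambda|_N$ is a multiple of $\lambda^N$, cocycle conjugate $N$-actions become conjugate after tensoring with $\Ad\lambda|_N$.

By Theorem~\ref{thm:ssa} we have $\alpha|_N\cc(\alpha\otimes\gamma^{\otimes\infty})|_N$.
Hence $A\otimes\Kp(L^2(G))$ is $N$-equivariantly isomorphic to $A\otimes\Kp(L^2(G))\otimes\D^{\otimes\infty}$.
Let $\kappa_n$ be the inclusion of the $n$-th copy of $\D$.
\end{proof}

The next lemma is the only use of unitary regularity.
It is known, and the commutator argument is that of \cite{TW,Sz1,Sz2}.

\begin{lemma}\label{lem:path}
Suppose that $\gamma$ is unitarily regular and conjugate to $\gamma\otimes\gamma$.
For every finite $F\subset\D$, compact $K\subset G$ and $\eps>0$, there is a path $w:[0,1]\to\U(\D\otimes\D)$ of $(K,\eps)$-invariant unitaries with $w(0)=1$ and
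\[
\dist\bigl(w(1)(1\otimes d)w(1)^*,\ \D\otimes1\bigr)\le\eps,\qquad d\in F.
\]
\end{lemma}

\begin{proof}
We may replace the first tensor factor by $\D\otimes\D$ and work in $\D^{\otimes3}$.
The action there is conjugate to $\gamma$, hence unitarily regular.
Let $\delta$ correspond to $(K,\eps)$.
Theorem~\ref{thm:ssa} gives a $(K,\delta)$-invariant unitary $v$ with $\|v(1\otimes d)v^*-d\otimes1\|\le\eps/3$ for $d\in F$.
In leg notation, put $y=v_{13}$ and $z=v_{23}$.
Conjugating successively by $z$, $y^*$, $z^*$ and $y$ has the effect
\[
1\otimes1\otimes d\ \leadsto\ 1\otimes d\otimes1\ \leadsto\ 1\otimes d\otimes1\ \leadsto\ 1\otimes1\otimes d\ \leadsto\ d\otimes1\otimes1 .
\]
The second step is exact, and each of the others has error at most $\eps/3$.
Let $w$ be a path of $(K,\eps)$-invariant unitaries from $1$ to the commutator $yz^*y^*z$.
\end{proof}

We come to the main step.
From now on we write $B=A\otimes\D$ and $\beta=\alpha\otimes\gamma$.

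\begin{prop}\label{prop:product}
Suppose that $\gamma$ is as in Lemma~\ref{lem:path} and that $\alpha$ has a central $N$-sequence.
Let $m\ge1$, let $F\subset B$ be finite, $K\subset G$ compact and $\eps>0$.
Then there is $\delta>0$ with the following property.
If a $G$-space $X$ is covered by $m$ $(K,\delta)$-towers, then there is a strictly continuous map $u:X\to\U(\M(B))$ such that, for all $x\in X$,
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\|[u(x),a]\|\le\eps$ for $a\in F\cap A$;
\item $\|\beta_g(u(x))-u(gx)\|\le\eps$ for $g\in K$;
\item $\dist(u(x)bu(x)^*,A)\le\eps$ for $b\in F$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\eta=\eps/(3m)$ and let $(\kappa_n)_n$ be a central $N$-sequence.
For $q=gN$, the map $\alpha_g\circ\kappa_n\circ\gamma_g^{-1}$ depends only on $q$.
So we obtain unital $*$-homomorphisms
\[
\Phi_{n,q}=(\alpha_g\circ\kappa_n\circ\gamma_g^{-1})\otimes\id:\ \D\otimes\D\to\M(A)\otimes\D\subset\M(B).
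\]
They fix $1\otimes\D$ pointwise, map $\D\otimes1$ into $\M(A)\otimes1$, and satisfy
\begin{equation}\label{eq:cov}
\beta_g\circ\Phi_{n,q}=\Phi_{n,gq}\circ(\gamma\otimes\gamma)_g,\qquad g\in G,\ q\in G/N .
\end{equation}
Furthermore, $(q,w)\mapsto\Phi_{n,q}(w)$ is strictly continuous, and for $a\in A$,
\begin{equation}\label{eq:central}
\|[\Phi_{n,q}(w),a]\|\xrightarrow{n\to\infty}0\quad\text{uniformly for $q$ and $w$ in compact sets.}
\end{equation}
It suffices to check these two facts on elementary tensors $w=d\otimes d'$.
For \eqref{eq:central}, lift the compact subset of $G/N$ to a compact subset of $G$, and use that $\|[\kappa_n(\gamma_g^{-1}(d)),\alpha_g^{-1}(a)]\|\to0$ uniformly for $g$ in compact sets.

\medskip
\textbf{Step 1: the paths.}
Call $\Omega\subset\M(A)\otimes\D$ \emph{narrow} if for every $\theta>0$ there is a finite list $d_1,\dots,d_p\in\D$, with repetitions allowed, such that every $y\in\Omega$ satisfies $\|y-\sum_ia_i\otimes d_i\|<\theta$ for some contractions $a_i\in\M(A)$.
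If $y\in B$, an approximate unit allows us to take $a_i\in A$.
Finite sets are narrow.
Narrow sets are bounded, and it follows that their adjoints and products are narrow.
For a path $w$ in $\D\otimes\D$, the set
\[
\W(w)=\{\Phi_{n,q}(w(t)): n\in\mathbb N,\ q\in G/N,\ t\in[0,1]\}
\]
is narrow.
To see this, approximate the compact range of $w$ by finitely many sums of elementary tensors with contractive first legs, and list all their second legs.

We choose paths $w_1,\dots,w_m$ and narrow sets $\Omega_0,\dots,\Omega_m\subset B$ recursively, starting with $\Omega_0=F$.
Given $\Omega_{l-1}$, take a list $d_1,\dots,d_p$ for it with $\theta=\eta$.
By Lemma~\ref{lem:path} there is a path $w_l$ of $(K,\eta)$-invariant unitaries with $w_l(0)=1$ and
\begin{equation}\label{eq:flip}
\dist\bigl(w_l(1)(1\otimes d_i)w_l(1)^*,\ \D\otimes1\bigr)\le\eta/p,\qquad i=1,\dots,p .
\end{equation}
Put $\Omega_l=\{vyv^*:v\in\W(w_l),\ y\in\Omega_{l-1}\}$.
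Finally, choose $\delta>0$ so that $\|w_l(t)-w_l(t')\|\le\eta$ for all $l$ whenever $|t-t'|\le\delta$.

\medskip
\textbf{Step 2: one tower.}
Let $(f_l,s_l)$, $l=1,\dots,m$, be $(K,\delta)$-towers covering $X$.
Define $u_{l,n}:X\to\W(w_l)$ by
\[
u_{l,n}(x)=\begin{cases}\Phi_{n,s_l(x)}\bigl(w_l(f_l(x))\bigr)&\text{if } f_l(x)>0,\\ 1&\text{if } f_l(x)=0.\end{cases}
\]
This map is strictly continuous on $\{f_l>0\}$.
It is continuous at the remaining points because $\|u_{l,n}(x)-1\|\le\|w_l(f_l(x))-1\|$.
We have
\begin{equation}\label{eq:inv}
\|\beta_g(u_{l,n}(x))-u_{l,n}(gx)\|\le2\eta,\qquad g\in K,\ x\in X .
\end{equation}
Indeed, if $f_l(x)$ and $f_l(gx)$ are both positive, then by \eqref{eq:cov} the left side is at most $\|(\gamma\otimes\gamma)_g(w_l(f_l(x)))-w_l(f_l(gx))\|\le2\eta$.
Otherwise both values are at most $\delta$, and both unitaries are within $\eta$ of $1$.

Since $s_l$ has relatively compact range, \eqref{eq:central} gives
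\begin{equation}\label{eq:comm}
\sup_{x\in X}\|[u_{l,n}(x),a]\|\xrightarrow{n\to\infty}0,\qquad a\in A .
\end{equation}
We claim that
\begin{align}
\limsup_{n\to\infty}\ \sup_{x\in X}\ \dist\bigl(u_{l,n}(x)yu_{l,n}(x)^*,A\bigr)&\le\dist(y,A),&&y\in B,\label{eq:keep}\\
\limsup_{n\to\infty}\ \sup_{f_l(x)=1}\ \dist\bigl(u_{l,n}(x)yu_{l,n}(x)^*,A\bigr)&\le2\eta,&&y\in\Omega_{l-1}.\label{eq:move}
\end{align}
The first is immediate from \eqref{eq:comm}.
For the second, $y$ is within $\eta$ of a sum $\sum_ia_i\otimes d_i$ with contractions $a_i\in A$ and with the $d_i$ from \eqref{eq:flip}.
Let $f_l(x)=1$.
By \eqref{eq:comm}, up to an error that tends to $0$ uniformly in $x$, the unitary $u_{l,n}(x)$ conjugates this sum to
\[
\sum_{i=1}^p a_i\cdot\Phi_{n,s_l(x)}\bigl(w_l(1)(1\otimes d_i)w_l(1)^*\bigr).
\]
By \eqref{eq:flip}, this element is within $\eta$ of $A$, which proves the claim.

\medskip
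\textbf{Step 3: the product.}
We choose $u_l=u_{l,n_l}$ for $l=1,\dots,m$ in turn.
Suppose that $v=u_{l-1}\cdots u_1$ has been chosen, with $v=1$ if $l=1$.
The set
\[
C_l=\{v(x)bv(x)^*:x\in X,\ b\in F\}
\]
is a norm-compact subset of $\Omega_{l-1}$.
The distances in \eqref{eq:keep} and \eqref{eq:move} are $1$-Lipschitz in $y$, so these estimates hold uniformly on $C_l$.
Hence for large $n_l$ and all $x\in X$, $y\in C_l$ and $a\in F\cap A$, we have $\|[u_l(x),a]\|\le\eta$ and
\[
\dist\bigl(u_l(x)yu_l(x)^*,A\bigr)\le
\begin{cases}\dist(y,A)+\eta&\text{always},\\ 3\eta&\text{if } f_l(x)=1.\end{cases}
\]
Put $u=u_m\cdots u_1$.
Then (a) holds with bound $m\eta$, and (b) holds with bound $2m\eta$ by \eqref{eq:inv}.
For (c), fix $x$ and choose $l$ with $f_l(x)=1$.
Conjugation by $u_l(x)\cdots u_1(x)$ brings $b\in F$ within $3\eta$ of $A$, and each later factor increases the distance by at most $\eta$.
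So (c) holds with bound $(m+2)\eta\le\eps$.
\end{proof}

\section{Rokhlin dimension with commuting towers}\label{sec:rokhlin}

\begin{defi}[{see \cite[Definition 4.1]{Sz19}}]
Let $\alpha:G\acts A$ be an action on a separable \cstar-algebra and let $H\subset G$ be closed and cocompact.
We write $\dimrokc(\alpha,H)\le\mu$ if there are equivariant c.p.c.\ order zero maps
\[
\varphi_0,\dots,\varphi_\mu:C(G/H)\to F_{\infty,\alpha}(A)
\]
whose ranges commute with each other and which satisfy $\sum_j\varphi_j(1)=1$.
\end{defi}

It remains to transport the towers of Lemma~\ref{lem:towers} into $F_{\infty,\alpha}(A)$, and to transport the unitaries of Proposition~\ref{prop:product} back to $B$.

\begin{lemma}\label{lem:pullback}
In the setting of Theorem~\ref{thm:A}, suppose that $\asdim(\square_\Seq H_1)\le\nu$ and $\dimrokc(\alpha,G_k)\le\mu$ for all $k$.
For every compact $K\subset G$ and $\delta>0$, there are a $G$-space $X$ covered by $(\mu+1)(\nu+1)$ $(K,\delta)$-towers and a unital equivariant $*$-homomorphism $C(X)\to F_{\infty,\alpha}(A)$.
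\end{lemma}

\begin{proof}
Take $k$ and towers $(f_l,s_l)$ on $G/G_k$ from Lemma~\ref{lem:towers}, and maps $\varphi_0,\dots,\varphi_\mu$ for $G_k$.
An order zero map on a commutative algebra has commutative range \cite{WZ}.
So the ranges of the $\varphi_j$ generate a unital, invariant, commutative subalgebra $C(X)\subset F_{\infty,\alpha}(A)$.
A positive functional of order zero on $C(G/G_k)$ is a multiple of a point evaluation.
Hence
\[
\varphi_j(\xi)(x)=h_j(x)\,\xi(p_j(x))\qquad\text{for }\xi\in C(G/G_k)\text{ and } h_j(x)>0,
\]
where $h_j=\varphi_j(1)$ is invariant and $p_j:\{h_j>0\}\to G/G_k$ is continuous and equivariant.
The invariant functions $t_j=\min\{1,(\mu+1)h_j\}$ satisfy $\max_jt_j=1$.
Therefore the pairs $\bigl(t_j\cdot(f_l\circ p_j),\ s_l\circ p_j\bigr)$, with the first entry extended by zero, are $(K,\delta)$-towers covering $X$.
\end{proof}

\begin{lemma}\label{lem:criterion}
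Let $A$ be separable and $\gamma$ semi-strongly self-absorbing.
Suppose that for every finite $F\subset B$, compact $K\subset G$ and $\eps>0$, there are a $G$-space $X$, a unital equivariant $*$-homomorphism $C(X)\to F_{\infty,\alpha}(A)$, and a strictly continuous map $u:X\to\U(\M(B))$ satisfying \textup{(a)--(c)} of Proposition~\ref{prop:product}.
Then $\alpha\cc\alpha\otimes\gamma$.
\end{lemma}

\begin{proof}
Let $F$ be a self-adjoint finite set of contractions, let $1\in K$, and take $X$ and $u$ as in the hypothesis.
Choose a positive contraction $e\in A$ with $\|\alpha_g(e)b-b\|\le\eps$ for all $g\in K$ and $b\in F$.
Give $C(X,B)$ the diagonal action, again denoted by $\beta$, and put $z=ue\in C(X,B)$.
By (a)--(c), for $a\in F\cap A$, $b\in F$ and $g\in K$, each of the numbers
\begin{equation}\label{eq:four}
\|z^*zb-b\|,\quad \|zaz^*-a\|,\quad \|(\beta_g(z)-z)b\|,\quad \dist\bigl(zbz^*,C(X,A)\bigr)
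\end{equation}
is at most $3\eps$.
For the last one, note that the distance to $C(X,A)$ is the maximum of the pointwise distances to $A$, by a partition of unity.

Tensoring the multiplication map $C(X)\otimes A\to A_\infty$ with $\D$ gives an equivariant $*$-homomorphism $\Theta:C(X,B)\to B_\infty$.
It is the identity on $B$ and maps $C(X,A)$ into $A_\infty$.
Represent $\Theta(z)\in B_{\infty,\beta}$ by a sequence of contractions in $B$.
For a sufficiently late term of this sequence in place of $z$, and with $A$ in place of $C(X,A)$, the numbers \eqref{eq:four} are at most $4\eps$.
Here Proposition~\ref{prop:facts}(i) provides the uniformity in $g\in K$.

Now let $\eps\to0$, let $K$ exhaust $G$, and let $F$ and $F\cap A$ increase to dense subsets of the unit balls of $B$ and $A$.
The resulting terms define a contraction $Z\in B_\infty$ with
\[
Z^*Zb=b,\qquad ZaZ^*=a,\qquad \beta_g(Z)b=Zb,\qquad ZbZ^*\in A_\infty
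\]
for all $a\in A$, $b\in B$ and $g\in G$.
So $b\mapsto ZbZ^*$ is an equivariant $*$-homomorphism $B\to A_\infty$ that is the identity on $A$.
By equivariance its range lies in $A_{\infty,\alpha}$, and Theorem~\ref{thm:McDuff} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:ssa} and Remark~\ref{rem:regular}, we may replace $\gamma$ with $\gamma^{\otimes\infty}$, which is conjugate to its own tensor square.
The Rokhlin dimension and, by Theorem~\ref{thm:McDuff}, the conclusion depend on $\alpha$ only through the $G$-algebra $F_{\infty,\alpha}(A)$.
So by Proposition~\ref{prop:facts}(ii) we may replace $\alpha$ with $\alpha\otimes\Ad\lambda$.
It then has a central $N$-sequence by Lemma~\ref{lem:stabilize}.

Let $\nu=\asdim(\square_\Seq H_1)$, $\mu=\sup_k\dimrokc(\alpha,G_k)$ and $m=(\mu+1)(\nu+1)$.
Given $F$, $K$ and $\eps$, take $\delta$ from Proposition~\ref{prop:product}, then $X$ from Lemma~\ref{lem:pullback}, and then $u$ from Proposition~\ref{prop:product}.
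This verifies the hypothesis of Lemma~\ref{lem:criterion}, and hence $\alpha\cc\alpha\otimes\gamma$.
\end{proof}

\begin{rem}
The normality of $N$, the box space and the Rokhlin dimension enter only through Lemma~\ref{lem:pullback}.
The same proof therefore works for any closed subgroup $N$, as long as the conclusion of that lemma holds with a number of towers independent of $K$ and $\delta$.
\end{rem}

\section{Some consequences}

We deduce Corollary~\ref{cor:B} in the same way as in \cite{Sz19}.

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Let $\JS$ be the Jiang--Su algebra.
The action $\gamma\otimes\id_\JS$ is semi-strongly self-absorbing.
It absorbs $\id_\JS$, and is therefore unitarily regular by \cite[Proposition 2.19]{Sz2}.
Since $\D\otimes\JS\cong\D$ by \cite{Win}, Theorem~\ref{thm:A} applies to it with $N=\{1\}$.
Theorem~\ref{thm:McDuff} then gives a unital equivariant $*$-homomorphism $\D\otimes\JS\to F_{\infty,\alpha}(A)$.
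Restrict it to $\D$ and apply Theorem~\ref{thm:McDuff} again.
\end{proof}

\begin{example}
Box spaces of finitely generated nilpotent groups have finite asymptotic dimension \cite{DT}.
So Corollary~\ref{cor:B} applies to $\mathbb Z^k\subset\mathbb R^k$, which is the case used in \cite[Section 6]{Sz19} for the uniqueness of Rokhlin multi-flows.
It also applies to the integer lattice in the real Heisenberg group, although that group has no discrete normal cocompact subgroup.
\end{example}

\begin{thebibliography}{99}

\bibitem{BS} S.~Barlak, G.~Szab\'o: Sequentially split $*$-homomorphisms between \cstar-algebras. Int. J. Math. 27 (2016).

\bibitem{Br} L.~G.~Brown: Continuity of actions of groups and semigroups on Banach spaces. J. London Math. Soc. 62 (2000), 107--116.

\bibitem{CFW} X.~Cao, X.~Fang, J.~Wu: Rokhlin dimension for actions of residually compact groups. arXiv:2601.15694.

\bibitem{DT} T.~Delabie, M.~Tointon: The asymptotic dimension of box spaces of virtually nilpotent groups. Discrete Math. 341 (2018), 1036--1040.

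\bibitem{FG} M.~Forough, E.~Gardella: Equivariant bundles and absorption. arXiv:2104.14927.

\bibitem{GHS} E.~Gardella, I.~Hirshberg, L.~Santiago: Rokhlin dimension: duality, tracial properties, and crossed products. arXiv:1709.00222.

\bibitem{GL} E.~Gardella, M.~Lupini: Applications of model theory to \cstar-dynamics. J. Funct. Anal. 275 (2018), 1889--1942.

\bibitem{HP} I.~Hirshberg, N.~C.~Phillips: Rokhlin dimension: obstructions and permanence properties. Doc. Math. 20 (2015), 199--236.

\bibitem{HRW} I.~Hirshberg, M.~R{\o}rdam, W.~Winter: $C_0(X)$-algebras, stability and strongly self-absorbing \cstar-algebras. Math. Ann. 339 (2007), 695--732.

\bibitem{HSWW} I.~Hirshberg, G.~Szab\'o, W.~Winter, J.~Wu: Rokhlin dimension for flows. Comm. Math. Phys. 353 (2017), 253--316.

\bibitem{HW} I.~Hirshberg, W.~Winter: Rokhlin actions and self-absorbing \cstar-algebras. Pacific J. Math. 233 (2007), 125--143.

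\bibitem{HWZ} I.~Hirshberg, W.~Winter, J.~Zacharias: Rokhlin dimension and \cstar-dynamics. Comm. Math. Phys. 335 (2015), 637--670.

\bibitem{Kir} E.~Kirchberg: Central sequences in \cstar-algebras and strongly purely infinite algebras. Operator Algebras: The Abel Symposium 2004, 175--231.

\bibitem{PR} J.~A.~Packer, I.~Raeburn: Twisted crossed products of \cstar-algebras. Math. Proc. Cambridge Philos. Soc. 106 (1989), 293--311.

\bibitem{Roe} J.~Roe: Lectures on Coarse Geometry. University Lecture Series 31, AMS (2003).

\bibitem{Ror} M.~R{\o}rdam: Classification of nuclear, simple \cstar-algebras. Encyclopaedia Math. Sci. 126, Springer (2002).

\bibitem{Str} R.~A.~Struble: Metrics in locally compact groups. Compositio Math. 28 (1974), 217--222.

\bibitem{Sz1} G.~Szab\'o: Strongly self-absorbing \cstar-dynamical systems. Trans. Amer. Math. Soc. 370 (2018), 99--130. Corrigendum: ibid. 373 (2020), 7527--7531.

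\bibitem{Sz2} G.~Szab\'o: Strongly self-absorbing \cstar-dynamical systems, II. J. Noncommut. Geom. 12 (2018), 369--406.

\bibitem{Sz3} G.~Szab\'o: Strongly self-absorbing \cstar-dynamical systems, III. Adv. Math. 316 (2017), 356--380.

\bibitem{Sz19} G.~Szab\'o: Rokhlin dimension: absorption of model actions. Anal. PDE 12 (2019), 1357--1396. arXiv:1804.04411.

\bibitem{SWZ} G.~Szab\'o, J.~Wu, J.~Zacharias: Rokhlin dimension for actions of residually finite groups. Ergodic Theory Dynam. Systems 39 (2019).

\bibitem{TW} A.~S.~Toms, W.~Winter: Strongly self-absorbing \cstar-algebras. Trans. Amer. Math. Soc. 359 (2007), 3999--4029.

\bibitem{Win} W.~Winter: Strongly self-absorbing \cstar-algebras are $\JS$-stable. J. Noncommut. Geom. 5 (2011), 253--264.

\bibitem{WZ} W.~Winter, J.~Zacharias: Completely positive maps of order zero. M\"unster J. Math. 2 (2009), 311--324.

\end{thebibliography}

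\end{document}
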